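\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\as}{\mathcal{AS}_d^0}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{A short proof of the moment formulas for Artin--Schreier $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Florea, Jones and Lal\'in for the $k^{\text{th}}$ moment of the polynomial family of Artin--Schreier $L$-functions over a fixed finite field, with a slightly smaller error term. The proof does not use Sawin's theorem on divisor sums in short intervals, or the vanishing cycles behind it. It compares two expansions of the $L$-function over all extensions of the base field, using Deligne's estimate for smooth complete intersections and Katz's bound for the degree of a zeta function. We also obtain the second moment in absolute value from a single generating series.
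\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the moments of $L$-functions of Artin--Schreier curves, when the finite field is fixed and the genus grows. The zeros of these $L$-functions were studied on the mesoscopic scale by Bucur, David, Feigon, Lal\'in and Sinha \cite{BDFLS}, and on the local scale by Entin \cite{Ent} and Entin--Pirani \cite{EntPir}, whose results indicate unitary symmetry for the polynomial family. Florea, Jones and Lal\'in \cite{FJL} computed the $k^{\text{th}}$ moment of this family for a range of $k$, as well as its second moment in absolute value, and found the same symmetry type.

The computation of the $k^{\text{th}}$ moment in \cite{FJL} passes to Dirichlet characters of order $p$, then to divisor sums in arithmetic progressions, and then, by a combinatorial inversion, to divisor sums in short intervals. These are estimated by a theorem of Sawin \cite{Sawin}. Sawin's proof, which builds on work of Hast and Matei \cite{HM}, uses vanishing cycles and perverse sheaves to control the cohomology of a singular variety with an action of the symmetric group. The constant in his estimate has since been improved by Wan and Zhang \cite{WZ}. Our purpose is to replace this whole chain, Sawin's theorem included, by a short counting argument.

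We need some notation for the statements. Let $q$ be a power of an odd prime $p$, let $\psi$ be a non-trivial additive character of $\F_p$, and let $(d,p)=1$. The \textit{polynomial family} consists of the curves $y^p-y=f(x)$ with $f$ in
\[
\as=\Big\{ \sum_{j=0}^d a_jx^j\in\F_q[x] \,:\, a_d\neq 0,\ a_j=0 \text{ if } j>0 \text{ and } p\mid j\Big\},
\]
and we write $\langle\,\cdot\,\rangle$ for the average over $f\in\as$. The $L$-functions are
\begin{equation}\label{exp}
\LL(u,f,\psi)=\exp\Big(\sum_{e=1}^\infty S_e(f)\frac{u^e}{e}\Big),\qquad S_e(f)=\sum_{\alpha\in\F_{q^e}}\psi\big(\tr_{q^e/p}f(\alpha)\big).
\end{equation}
Below, $P$ runs over the monic irreducible polynomials in $\F_q[x]$, $|F|=q^{\deg F}$, and $\xi_p$ is a primitive $p^{\text{th}}$ root of unity. We put $\rho=q^{1-p/2}$.

\begin{thm}\label{main}
Let $k\geq 2$ be an integer. If $d$ is sufficiently large in terms of $k$ alone, then
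\[
\Bigg|\Big\langle \LL\Big(\frac1{\sqrt q},f,\psi\Big)^k\Big\rangle-\prod_P\Bigg(\frac1p\sum_{\ell=0}^{p-1}\Big(1-\frac{\xi_p^\ell}{\sqrt{|P|}}\Big)^{-k}\Bigg)\Bigg|\leq E,
\]
where
\[
E=d^k(k+2)^{(k+1)d}\,q^{\frac{d-1}{2}\left(\frac{k+1}{p}-1\right)}.
\]
For $k=1$ and every $d$ prime to $p$,
\[
\Big\langle \LL\Big(\frac1{\sqrt q},f,\psi\Big)\Big\rangle=\frac{1-\rho^{\lfloor d/p\rfloor+1}}{1-\rho}.
\]
\end{thm}

\begin{rmk}
In \cite[Theorem 1.1]{FJL} it is assumed that $2\leq k<q^{1/2}$, and the error term is a constant multiple of
\[
q^{\frac d2\left(\frac{k+1}{p}-1\right)+2}(1-q^{-1/2})^{-k}(d+1)^k(k+2)^{(k+1)d}k^{k-1}.
\]
This exceeds $E$, so that estimate follows, with implied constant $1$. The formula printed there for $k=1$ has an extra factor $(1-q^{-1})/(1-q^{-p/2})$. This factor should be removed, as one sees from the case $d=1$, where $\LL(u,f,\psi)=1$.
\end{rmk}

The orthogonality relation that we use also gives the other result of \cite{FJL} quickly. The form in which it is stated there is recovered in Remark \ref{compare}.

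\begin{thm}\label{second}
For every $d$ prime to $p$,
\[
\Big\langle \Big|\LL\Big(\frac1{\sqrt q},f,\psi\Big)\Big|^2\Big\rangle=\frac{(1-q^{1-p})d}{(1-\rho)^2}-\frac{2p\rho(1-q^{-p/2})}{(1-\rho)^3}+\sum_{m>d/p}(pm-d)\Big(m+1-\frac{m-1}{q}\Big)\rho^m.
\]
\end{thm}

The difficulty in Theorem \ref{main} is to bound the coefficient $b_n(q)$ of $u^n$ in $\langle\LL(u,f,\psi)^k\rangle$ for $n>d$. We fix $n$, replace $q$ by $q^r$, and expand the $L$-function in two ways. The Dirichlet series shows that $(q^r-1)b_n(q^r)$ is a sum of terms $\pm\gamma^r$, and bounds the \textit{number} of terms. The exponential \eqref{exp} gives the order of growth as $r\to\infty$, and so bounds the \textit{size} of each $\gamma$. Constants play no role in this second step. We can therefore afford to remove the singularities by a random linear section and apply Deligne's theorem in the smooth case.

Several ingredients come from earlier work. The determination of the singular points in Lemma \ref{size} adapts \cite[Lemmas 2.2 and 2.3]{Sawin}, and the use of Katz's bound for a variety of factorizations is also Sawin's. Lemma \ref{hooley} is a form of a theorem of Hooley \cite{Hooley}; we prove it by his second moment method, taking all the sections at once as in \cite{MPP}. A change of variables like the one in Lemma \ref{size} appears in \cite{CMP}. Removing a constant by passing to extension fields is classical (see, for example, \cite{Bombieri}). Our contribution is to combine these through the two expansions. The proof of Theorem \ref{main} quotes two deep results, Propositions \ref{deligne} and \ref{katz}. Both are general statements about systems of equations, and Sawin's theorem also rests on the work of Deligne and Katz.

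Section \ref{section:background} contains the orthogonality relation and the facts about point counts. Theorem \ref{main} is proved in Section \ref{section:proof1}, and Theorem \ref{second} in Section \ref{section:proof2}.

\section{Artin--Schreier $L$-functions and point counts}\label{section:background}

Throughout, $K$ is an algebraic closure of $\F_p$. We write $\M$ for the set of monic polynomials in $\F_q[x]$, $\M_n$ for those of degree $n$, and $d_k(F)$ for the number of ordered factorizations of $F\in\M$ into $k$ elements of $\M$.

\subsection{Dirichlet series and orthogonality}
Let $F=\prod_\beta(x-\beta)^{m_\beta}$, where the $\beta\in K$ are distinct and the $m_\beta$ are non-zero integers. Define the power sums
\[
\sigma_j(F)=\sum_\beta m_\beta\beta^j\in K\qquad(j\geq0),
\]
with $0^0=1$, and note that $\sigma_{pj}(F)=\sigma_j(F)^p$. Put $\delta_h(F)=1$ if $\sigma_0(F)=\dots=\sigma_h(F)=0$, and $\delta_h(F)=0$ otherwise. If $F\in\F_q(x)$ and $f=\sum_j a_jx^j\in\as$, let
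\[
\psi_f(F)=\psi\Big(\tr_{q/p}\sum_\beta m_\beta f(\beta)\Big)=\psi\Big(\tr_{q/p}\sum_{j=0}^d a_j\sigma_j(F)\Big).
\]
This function is completely multiplicative in $F$. It is classical (see \cite{Weil, Ent}) that
\begin{equation}\label{dirichlet}
\LL(u,f,\psi)=\sum_{F\in\M}\psi_f(F)u^{\deg F}=\prod_{j=1}^{d-1}\big(1-\sqrt q\,e^{i\theta_j}u\big)
\end{equation}
with real $\theta_j$. Of the second equality, Section \ref{section:proof1} uses only that the degree is less than $d$.

\begin{lem}\label{orth}
Let $F$ be as above.
\begin{enumerate}
\item[(i)] If $F$ has at most $h+1$ distinct zeros and poles in $K$, then $\delta_h(F)=1$ if and only if $p$ divides every $m_\beta$, that is, $F$ is a $p^{\text{th}}$ power.
\item[(ii)] If $F\in\F_q(x)$, then
\[
\langle\psi_f(F)\rangle=\frac{q\,\delta_d(F)-\delta_{d-1}(F)}{q-1}.
\]
\end{enumerate}
In particular, if $F\in \F_q(x)$ has at most $d$ distinct zeros and poles in $K$, then $\langle\psi_f(F)\rangle$ is $1$ when $F$ is a $p^{\text{th}}$ power and $0$ otherwise.
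\end{lem}

\begin{proof}
Part (i) holds because a Vandermonde matrix is invertible. For (ii), the average over the coefficients $a_j$ with $j<d$ gives $\delta_{d-1}(F)$, since $\sigma_{pj}=\sigma_j^p$. The average over $a_d\neq0$ gives $1$ if $\sigma_d(F)=0$, and $-1/(q-1)$ otherwise.
\end{proof}

\subsection{Counting points over finite fields}
Let $G_1,\dots,G_c$ be forms of positive degree in $n\geq c$ variables. We call a common zero in $K^n$ \textit{singular} if the gradients of the $G_i$ are linearly dependent there. The letter $Q$ always denotes a power of $p$.

\begin{prop}[{Deligne \cite[Th\'eor\`eme 8.1]{Deligne}}]\label{deligne}
If $G_1,\dots,G_c$ have coefficients in $\F_Q$ and no singular zero other than the origin, then they have $Q^{n-c}+O(Q^{(n-c+1)/2})$ common zeros in $\F_Q^n$. The implied constant depends only on $n$ and the degrees.
\end{prop}

Indeed, for $c<n$ the forms define a smooth complete intersection in $\mathbb P^{n-1}$, and Deligne shows that it has $|\mathbb P^{n-c-1}(\F_Q)|+O(Q^{(n-c-1)/2})$ points. For $c=n$ the origin is the only zero, by Euler's identity.

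\begin{prop}[{Katz \cite[Theorem 12]{Katz}}]\label{katz}
Let $X\subseteq\mathbb A^n$ be defined over $\F_q$ by $c\geq1$ equations of degree at most $k$. Then there are signs $\epsilon_i$ and complex numbers $\gamma_i$, with at most $3(k+2)^{n+c}$ indices $i$, such that $|X(\F_{q^r})|=\sum_i\epsilon_i\gamma_i^r$ for all $r\geq1$.
\end{prop}

Katz proves this bound for the sum of the compactly supported Betti numbers of $X$, and the statement above follows by the trace formula. It gives no information on the size of the $\gamma_i$.

We now extend Proposition \ref{deligne} to allow singular zeros.

\begin{lem}\label{hooley}
Fix forms $G_1,\dots,G_c$ over $K$ whose singular zeros form a set of dimension at most $s$, where $1\leq s\leq n-c$. Suppose that $A\in\mathrm{GL}_n(K)$ is such that the forms $G_i(Az)$ have coefficients in $\F_Q$, and let $N$ be the number of their common zeros $z\in\F_Q^n$. Then
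\[
N=Q^{n-c}+O\big(Q^{(n-c+s+1)/2}\big),
\]
with an implied constant independent of $Q$ and $A$.
\end{lem}

\begin{proof}
The zero set has bounded degree and, by the Jacobian criterion, dimension at most $n-c$. Hence $N\ll Q^{n-c}$.

In $\mathbb P^{n-1}$ the singular zeros have dimension less than $s$. A general linear subspace of codimension $s$ misses them, and by Bertini's theorem it is transversal to the rest of the zero set. So there is a non-zero polynomial $\Delta$ on $s\times n$ matrices, depending only on the $G_i$, such that if $\Delta(L)\neq0$ then the $c+s$ equations $G_i(y)=0$, $Ly=0$ have no singular zero other than the origin. We may assume that $Q>2\deg\Delta$.

Choose an $s\times n$ matrix $B$ over $\F_Q$ uniformly at random, and let $N_B$ count those of the $N$ zeros which satisfy $Bz=0$. The probability that $\Delta(BA^{-1})=0$ is at most $(\deg\Delta)/Q<1/2$. Outside this event, Proposition \ref{deligne} gives
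\begin{equation}\label{slice}
N_B=Q^{n-c-s}+O\big(Q^{(n-c-s+1)/2}\big).
\end{equation}
On the other hand, the $N$ zeros make up $(N-1)/(Q-1)$ lines through the origin. Each line lies in $\ker B$ with probability $Q^{-s}$, and these events are pairwise independent. Thus $N_B-1$ has mean $\mu=(N-1)Q^{-s}$ and variance at most $Q\mu$. By Chebyshev's inequality, with probability at least $3/4$,
\begin{equation}\label{cheb}
|N_B-1-\mu|\leq2\sqrt{Q\mu}\ll Q^{(n-c-s+1)/2}.
\end{equation}
Some $B$ therefore satisfies both \eqref{slice} and \eqref{cheb}. Comparing the two and multiplying by $Q^s$ proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{section:proof1}

Let $b_n(Q)$ be the coefficient of $u^n$ in $\langle\LL(u,f,\psi)^k\rangle$ when the base field is $\F_Q$. In the next two lemmas we fix $n>d\geq2$ with $p\mid n$, and we put
\[
c=d-\Big\lfloor\frac dp\Big\rfloor,\qquad \tau=\frac12\Big(n+\frac np-c+1\Big).
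\]
The number of integers $1\leq j\leq h$ prime to $p$ is $c$ for $h=d$, is $c-1$ for $h=d-1$, and is $n-n/p$ for $h=n$. In particular, $n/p\leq n-c$.

\begin{lem}\label{size}
We have $b_n(Q)\ll Q^\tau$, with an implied constant depending on $p,d,k,n$ but not on $Q$.
\end{lem}

\begin{proof}
By \eqref{exp}, $b_n(Q)$ is a linear combination, with coefficients independent of $Q$, of the averages $\langle S_{e_1}(f)\cdots S_{e_t}(f)\rangle$ with $e_1+\dots+e_t=n$. It suffices to bound one such average. Let $V\subset K^n$ be the set of vectors
\[
y=\big(\alpha_1,\alpha_1^Q,\dots,\alpha_1^{Q^{e_1-1}},\ \dots,\ \alpha_t,\alpha_t^Q,\dots,\alpha_t^{Q^{e_t-1}}\big),\qquad\alpha_i\in\F_{Q^{e_i}},
\]
and for any $y\in K^n$ write $F_y=\prod_{i}(x-y_i)$. Then $S_{e_1}(f)\cdots S_{e_t}(f)=\sum_{y\in V}\psi_f(F_y)$. Since $\sigma_0(F_y)=n=0$ in $K$, Lemma \ref{orth}(ii) gives
\begin{equation}\label{difference}
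\langle S_{e_1}(f)\cdots S_{e_t}(f)\rangle=\frac{QN_d-N_{d-1}}{Q-1},
\end{equation}
where $N_h$, for $h\in\{d-1,d\}$, is the number of common zeros in $V$ of the forms
\[
G_j(y)=y_1^j+\dots+y_n^j\qquad(1\leq j\leq h,\ p\nmid j).
\]

We check the hypotheses of Lemma \ref{hooley}. Writing each $\alpha_i$ in a power basis of $\F_{Q^{e_i}}$ over $\F_Q$ gives $V=A\F_Q^n$, where $A$ is block diagonal with invertible Vandermonde blocks. Raising the entries of $A$ to the power $Q$ permutes its rows. As the $G_j$ are symmetric, the forms $G_j(Az)$ have coefficients in $\F_Q$.

Next, let $y\in K^n$ be a singular zero. A linear relation between the gradients gives a non-zero polynomial $\sum_j j\lambda_jx^{j-1}$, of degree less than $h$, which vanishes at every $y_i$. So $F_y$ has fewer than $h$ distinct roots. Since $\delta_h(F_y)=1$, Lemma \ref{orth}(i) shows that every root has multiplicity divisible by $p$. Thus $y$ has at most $n/p$ distinct coordinates, and the singular zeros lie in finitely many linear subspaces of dimension $n/p$.

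Lemma \ref{hooley} with $s=n/p$ now gives
\[
N_d=Q^{n-c}+O(Q^\tau),\qquad N_{d-1}=Q^{n-c+1}+O(Q^{\tau+1/2}).
\]
The main terms cancel in \eqref{difference}, and the lemma follows.
\end{proof}

The Dirichlet series lets us replace the unspecified constant by an explicit one. Let $W_n$ be the set of $\mathbf n=(n_1,\dots,n_k)\in\{0,\dots,d-1\}^k$ with $n_1+\dots+n_k=n$.

\begin{lem}\label{explicit}
We have $|b_n(q)|\leq9\,|W_n|\,(k+2)^{n+c}q^\tau$.
\end{lem}

\begin{proof}
Let $F$ be monic of degree $n$, and let $h\in\{d-1,d\}$. From
\[
\frac{F'}{F}=\sum_{j\geq0}\sigma_j(F)x^{-j-1}
\]
we see that $\delta_h(F)=1$ if and only if $\deg F'<n-h-1$. As $p\mid n$, this says that the coefficient of $x^{n-j}$ in $F$ vanishes for all $1\leq j\leq h$ prime to $p$. For $\mathbf n\in W_n$, the tuples of monic polynomials $(F_1,\dots,F_k)$ with $\deg F_i=n_i$ and $\delta_h(F_1\cdots F_k)=1$ therefore form a variety $X_{\mathbf n,h}\subseteq\mathbb A^n$. It is defined over $\F_p$ by at most $c$ equations, of degree at most $k$ in the coefficients of the $F_i$.

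Apply \eqref{dirichlet} and Lemma \ref{orth}(ii) over $\F_{q^r}$, and then Proposition \ref{katz}. After collecting equal terms we obtain, for all $r\geq1$,
\begin{equation}\label{powers}
(q^r-1)b_n(q^r)=\sum_{\mathbf n\in W_n}\Big(q^r|X_{\mathbf n,d}(\F_{q^r})|-|X_{\mathbf n,d-1}(\F_{q^r})|\Big)=\sum_\gamma \nu_\gamma\gamma^r.
\end{equation}
Here the $\gamma$ are distinct non-zero complex numbers and the $\nu_\gamma$ are non-zero integers, all independent of $r$, and
\[
\sum_\gamma|\nu_\gamma|\leq6\,|W_n|\,(k+2)^{n+c}.
\]
By Lemma \ref{size}, the power series
\[
\sum_{r\geq1}(q^r-1)b_n(q^r)z^r=\sum_\gamma\frac{\nu_\gamma\gamma z}{1-\gamma z}
\]
converges for $|z|<q^{-\tau-1}$. The right-hand side has a pole at each $1/\gamma$, so $|\gamma|\leq q^{\tau+1}$ for every $\gamma$. Now take $r=1$ in \eqref{powers} and use $q/(q-1)\leq3/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
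By \eqref{dirichlet}, $b_n(q)=\sum_{F\in\M_n}d_k(F)\langle\psi_f(F)\rangle$, and $b_n(q)=0$ for $n>k(d-1)$. Since $\sigma_0(F)=n$, Lemma \ref{orth} shows that $b_n(q)=0$ unless $p\mid n$. It also shows that for $n\leq d$ the average detects the $p^{\text{th}}$ powers. Hence
\begin{equation}\label{split}
\Big\langle\LL\Big(\frac1{\sqrt q},f,\psi\Big)^k\Big\rangle=\sum_{\substack{R\in\M\\ \deg R<d/p}}\frac{d_k(R^p)}{|R|^{p/2}}+\sum_{\substack{d<n\leq k(d-1)\\ p\mid n}}\frac{b_n(q)}{q^{n/2}}.
\end{equation}
For $k=1$ the second sum is empty and the first is $\sum_{0\leq m<d/p}\rho^m$, as claimed.

Let $k\geq2$. We have $\sum_n|W_n|=d^k$, $c\leq d$, and $c-1\geq(d-1)(1-1/p)$. By Lemma \ref{explicit}, the second sum in \eqref{split} has absolute value at most
\[
9d^k(k+2)^{k(d-1)+d}\,q^{\frac12\left(\frac{k(d-1)}{p}-c+1\right)}\leq\frac{9E}{(k+2)^k}\leq\frac{9}{16}E.
\]

It remains to complete the first sum. We use the trivial bound $d_k(F)\leq k^{\deg F}$ and the divisor bound $d_k(F)\ll_k|F|^{1/12}$. The latter is uniform in $q$, since it follows from the former when $q\geq k^{12}$. Put $\lambda=\min(k,q^{1/12})$, so that $d_k(F)\ll_k\lambda^{\deg F}$ and $\lambda q^{1/p-1/2}\leq3^{-1/12}$. Then
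\[
\sum_{\substack{R\in\M\\ \deg R>d/p}}\frac{d_k(R^p)}{|R|^{p/2}}\ll_k\sum_{n>d}\big(\lambda q^{\frac1p-\frac12}\big)^n\ll k^dq^{d\left(\frac1p-\frac12\right)}\leq2^{-d}E.
\]
So this tail is at most $7E/16$ once $d$ is large in terms of $k$. Finally, the completed sum is
\[
\sum_{R\in\M}\frac{d_k(R^p)}{|R|^{p/2}}=\prod_P\sum_{\substack{j\geq0\\ p\mid j}}\binom{j+k-1}{k-1}|P|^{-j/2}=\prod_P\Bigg(\frac1p\sum_{\ell=0}^{p-1}\Big(1-\frac{\xi_p^\ell}{\sqrt{|P|}}\Big)^{-k}\Bigg).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{second}}\label{section:proof2}

As in \cite{FJL}, we first halve the length of the sum by the functional equation. A generating series in one variable then takes the place of the triple contour integral used there.

\begin{proof}[Proof of Theorem \ref{second}]
For real $v$, equation \eqref{dirichlet} gives
\[
\Big|\LL\Big(\frac v{\sqrt q},f,\psi\Big)\Big|^2=\prod_{j=1}^{d-1}(1-2v\cos\theta_j+v^2)=\sum_{n=0}^{2d-2}T_nv^n,\qquad T_n=\sum_{\substack{F,H\in\M\\ \deg(FH)=n}}\frac{\psi_f(F/H)}{q^{n/2}}.
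\]
The product shows that $T_n=T_{2d-2-n}$. The value at $v=1$ is therefore $T_{d-1}+2\sum_{n<d-1}T_n$, which is the coefficient of $v^{d-1}$ in $\frac{1+v}{1-v}\sum_nT_nv^n$.

By Lemma \ref{orth}, for $n<d$ the quantity $q^{n/2}\langle T_n\rangle$ counts the pairs for which $F/H$ is a $p^{\text{th}}$ power. Such a pair is uniquely of the form $(RF_0^p,RH_0^p)$ with $R,F_0,H_0\in\M$ and $(F_0,H_0)=1$. We have
\[
\sum_{R}\frac{v^{2\deg R}}{|R|}=\frac1{1-v^2},\qquad\sum_{(F_0,H_0)=1}w^{\deg(F_0H_0)}=\frac{1-qw^2}{(1-qw)^2}.
\]
Taking $w=v^pq^{-p/2}$, we find that the moment is the coefficient of $v^{d-1}$ in $\mathcal G(v^p)/(1-v)^2$, where
\[
\mathcal G(z)=\frac{1-q^{1-p}z^2}{(1-\rho z)^2}=\sum_{m\geq0}g_mz^m,\qquad g_m=\Big(m+1-\frac{m-1}q\Big)\rho^m\quad(m\geq1).
\]
This coefficient equals
\[
\sum_{0\leq m<d/p}(d-pm)g_m=d\,\mathcal G(1)-p\,\mathcal G'(1)+\sum_{m>d/p}(pm-d)g_m.
\]
Since $\mathcal G'(1)=2\rho(1-q^{-p/2})/(1-\rho)^3$, the theorem follows.
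\end{proof}

\begin{rmk}\label{compare}
Let $[d]_p$ be the least non-negative residue of $d$ modulo $p$. Substituting $m=(d+t)/p$ turns the last sum in Theorem \ref{second} into
\[
d\rho^{\lceil d/p\rceil}\Big(1-\frac1q\Big)\Big(\frac1{(1-\rho)^2}-\frac{[d]_p}{p(1-\rho)}\Big)+C_d\frac{\rho^{(d-1)/p}}p,
\]
where
\[
C_d=\sum_{\substack{t>0\\ p\mid t+d}}t\Big(\Big(1-\frac1q\Big)t+p\Big(1+\frac1q\Big)\Big)\rho^{(t+1)/p}
\]
depends on $d$ only through $[d]_p$. This is the form of \cite[Theorem 1.3]{FJL}. Our $C_d$ agrees with the final display of \cite[Section 4]{FJL}; the last term of $C_d$ in the statement of their theorem omits a factor $q^{1/2-1/p}$ which is present in that display.
\end{rmk}

\end{document}
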